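\documentclass{article}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}
\usepackage{amsmath}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage{indentfirst}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\scrC}{\mathscr{C}}
\newcommand{\scrF}{\mathscr{F}}
\newcommand{\capq}{\operatorname{Cap}_q}
\newcommand{\E}{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]

\title{\MakeUppercase{\large storage codes on almost all sparse graphs have rate at most about one half}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A storage code on a graph is a set of words, with one symbol per vertex, in which each symbol is determined by the neighboring symbols. Certain triangle-free graphs are known to carry such codes of rate close to one. We prove that these graphs are exceptional: for fixed $q$ and $d$, every $q$-ary storage code on a random $d$-regular graph, linear or not, has rate at most $1/2+o(1)$. The $q$-ary storage capacity of $G(n,c/n)$ equals its matching number up to $O(n/\log n)$, which determines the optimal length of nonlinear index codes on sparse random graphs. We also give triangle-free graphs with independence number $o(n)$ on which no storage code, over any alphabet, has rate above $1/2$.
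\end{abstract}

\textbf{\small\textit{Keywords.}} Storage code, Index coding, Random graph, Matching, Burling graph

\section{Introduction}

Let $\Gamma$ be a simple graph on a set $V$ of $n$ vertices, and let $Q$ be an alphabet of size $q\geq 2$. A nonempty set $\scrC\subseteq Q^V$ is a \textit{storage code} on $\Gamma$ if, for each vertex $v$, any two codewords that agree on the neighborhood $N(v)$ also agree at $v$. No linearity is assumed. The code has \textit{locality} $r$ if for each $v$ a fixed set of at most $r$ neighbors already suffices. Its \textit{rate} is $R(\scrC)=\frac1n\log_q|\scrC|$, and the \textit{storage capacity} $\capq(\Gamma)$ is the largest possible value of $\log_q|\scrC|$. These notions are due to Mazumdar \cite{Maz} and to Shanmugam and Dimakis \cite{SD}, and in the language of guessing games to Riis \cite{Riis}.

Two bounds are immediate. Given a matching, we may write one free symbol on both ends of each of its edges and a constant everywhere else. Given an independent set, every codeword is determined by its symbols outside that set. So if $\nu$ denotes the matching number and $\alpha$ the independence number, then
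\begin{equation}\label{basic}
\nu(\Gamma)\leq \capq(\Gamma)\leq n-\alpha(\Gamma)\leq 2\nu(\Gamma).
\end{equation}

A conjecture of Christofides and Markstr\"om \cite{CM} predicted that on a triangle-free graph no code beats a fractional matching, so that the rate never exceeds $1/2$. Cameron, Dang and Riis \cite{CDR} found counterexamples, and Barg and Z\'emor \cite{BZ} reached rates tending to $3/4$. Huang and Xiang \cite{HX} and Barg, Schwartz and Yohananov \cite{BSY} then obtained rates tending to one. The same follows from an earlier minrank bound of Golovnev and Haviv \cite{GH}, and it is now known for coset graphs of BCH codes as well \cite{DHWX,Zab}.

All of these graphs were designed for the purpose. This leaves open whether high rate is the rule or the exception, and in particular whether it is attainable on every graph that has no large independent set. The natural test is a random graph. The same test arises in index coding \cite{BBJK}, where Lubetzky and Stav \cite{LS} asked for the optimal length of general codes on a random graph.

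\vspace{0.1in}

\noindent\textbf{Known Upper Bounds on the Rate}
\begin{itemize}
\item \textit{Independent sets:} A random $d$-regular graph has independence number about $(2\ln d/d)\,n$ when $d$ is large (see \cite{Wor}). So (\ref{basic}) leaves room for rates tending to one as $d$ grows.

\item \textit{Entropy inequalities:} Blasiak, Kleinberg and Lubetzky \cite{BKL} showed that $n-\capq$ can exceed $\alpha$ by a factor $n^{0.139}$, but their graphs carry codes of rate tending to one. Mazumdar, McGregor and Vorotnikova \cite{MMV} proved the bound $1/2$ for a class of graphs whose vertices split into two bipartite graphs. Such graphs have $\alpha\geq n/4$.

\item \textit{Counting matrices:} Golovnev, Regev and Weinstein \cite{GRW} determined the order of magnitude of the minrank of a random graph over a finite field; see \cite{ABGMM} for other fields. This bounds scalar linear codes only, and nonlinear codes can be far better than linear ones \cite{LS}.
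\end{itemize}

We answer the question for sparse random graphs and arbitrary codes over a fixed alphabet. On a random regular graph of fixed degree the rate is at most $1/2+o(1)$ (Theorem \ref{regular}). On the binomial random graph $G(n,c/n)$ the first inequality in (\ref{basic}) is an equality up to $O(n/\log n)$ (Theorem \ref{binomial}). So the formula conjectured in \cite{CM}, though false in general, is asymptotically correct for almost all sparse graphs once the alphabet is fixed. As far as we know, these are the first tight bounds for nonlinear storage codes or index codes on random graphs in a range where the independent set bound is far from the truth.

Our argument does not reach $G(n,1/2)$, nor random graphs with an arbitrarily large alphabet, and we leave those cases open. For unrestricted alphabets we instead give explicit triangle-free graphs with $\alpha=o(n)$ on which the rate is at most $1/2$ (Theorem \ref{explicit}).

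\section{Storage codes on sparse random graphs}
\label{RandomSection}

We work in the configuration model of Bollob\'as (see \cite{Wor}). It lets us describe the recovery functions of a code before the graph is chosen.

\begin{definition}
Let $(d_v)_{v\in V}$ be nonnegative integers whose sum $D$ is positive and even. The \textup{ports} of a vertex $v$ are $(v,1),\ldots,(v,d_v)$, and $[h]$ denotes the vertex of a port $h$. A \textup{pairing} $\pi$ is a partition of the $D$ ports into pairs. We write $\pi(h)$ for the partner of $h$, and $\Gamma_\pi$ for the multigraph with an edge from $[h]$ to $[\pi(h)]$ for each pair.
\end{definition}

There are $(D-1)!!$ pairings, and each simple graph with degrees $(d_v)$ arises from exactly $\prod_v d_v!$ of them. A random pairing is always chosen uniformly.

\begin{definition}
Let $A$ be a finite alphabet with $|A|\geq2$. A \textup{rule} over $A$ is a family $f=(f_v)_{v\in V}$ of functions $f_v:A^{d_v}\to A$. It has \textup{locality} $r$ if each $f_v$ depends on at most $r$ of its arguments. We write $s(f)$ for the number of $v$ such that $f_v$ is not constant. Given a pairing $\pi$, a word $x\in A^V$ is \textup{fixed} by $f$ if
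\[
x_v=f_v\left(x_{[\pi(v,1)]},\ldots,x_{[\pi(v,d_v)]}\right)\quad\text{for all } v\in V.
\]
The number of fixed words is denoted by $Z_f(\pi)$.
\end{definition}

If $\Gamma_\pi$ is simple, then every storage code of locality $r$ on $\Gamma_\pi$ consists of fixed words of some rule of locality $r$. Let $\nu^*$ denote the fractional matching number, and for a rule $f$ over $Q$ let $f^{(k)}$ be the rule over $Q^k$ that applies $f$ to each of the $k$ components separately. We will use three properties of rules.
\begin{enumerate}
\item\label{Power} $Z_{f^{(k)}}=Z_f^k$ and $s(f^{(k)})=s(f)$.
\item\label{Moment} For every rule $f$ over every alphabet $A$, a random pairing satisfies
\[\E Z_f\leq (D+1)^{|A|^2}\,|A|^{s(f)/2}.\]
\item\label{Cover} If $\Gamma_\pi$ is simple and $Z_f(\pi)\leq q^{s(f)/2+t}$ for every rule $f$ over $Q$, then $\capq(\Gamma_\pi)\leq\nu^*(\Gamma_\pi)+t$.
\end{enumerate}
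The first holds because a word over $Q^k$ is fixed exactly when its $k$ components are fixed. The other two are proved in Section \ref{CountSection}, as Theorem \ref{FirstMoment} and Proposition \ref{CoverProp}.

Since the code may be chosen after the graph, we need a bound that holds for all rules at once. Markov's inequality applied to $Z_f$ is too weak for that. However, by Property \ref{Power} a high moment of $Z_f$ is a first moment over a larger alphabet, and Property \ref{Moment} holds for every alphabet. Throughout this section $n$ is assumed to exceed a suitable absolute constant.

\begin{proposition}
\label{tail}
Let $n\geq q^3$, $D\leq n^2$ and $t\geq0$, and let $\scrF$ be a set of rules over $Q$. The probability that a random pairing satisfies $Z_f>q^{s(f)/2+t}$ for some $f\in\scrF$ is at most $|\scrF|\,e^n\,n^{-t/6}$.
\end{proposition}

\begin{proof}
Put $k=\lfloor\frac13\log_q n\rfloor$. Then $k\geq1$, and so $n^{1/6}\leq q^k\leq n^{1/3}$. For $f\in\scrF$, Properties \ref{Power} and \ref{Moment} give
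\[
\E Z_f^k\leq (D+1)^{q^{2k}}q^{ks(f)/2}\leq (n^2+1)^{n^{2/3}}q^{ks(f)/2}\leq e^n q^{ks(f)/2}.
\]
By Markov's inequality, $Z_f>q^{s(f)/2+t}$ has probability at most $e^nq^{-kt}\leq e^nn^{-t/6}$. Now sum over $f\in\scrF$.
\end{proof}

\begin{theorem}[Random regular graphs]
\label{regular}
Let $1\leq r\leq d\leq n^{1/4}$ with $dn$ even, and let $\Gamma$ be a uniformly random simple $d$-regular graph on $n$ vertices. With probability at least $1-e^{-n}$, every $q$-ary storage code $\scrC$ of locality $r$ on $\Gamma$ satisfies
\[
R(\scrC)\leq\frac12+\frac{6\,(q^r\ln q+r\ln d+3)}{\ln n}.
\]
Moreover, if $q$, $d$ and $\varepsilon>0$ are fixed and $n$ is large, then the proportion of $d$-regular graphs that carry a $q$-ary storage code of rate greater than $1/2+\varepsilon$ is at most $n^{-\varepsilon n/7}$.
\end{theorem}

\begin{proof}
If $n<q^3$ the displayed bound exceeds one, so assume $n\geq q^3$. Let $\scrF$ be the set of rules of locality $r$ over $Q$. Each $f_v$ is specified by $r$ ports and a function $Q^r\to Q$, so
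\[
\ln|\scrF|\leq n\,(q^r\ln q+r\ln d).
\]
Conditioned on being simple, $\Gamma_\pi$ is a uniformly random $d$-regular graph. By a theorem of McKay \cite{McK}, for $d=o(n^{1/3})$ the probability that $\Gamma_\pi$ is simple is $\exp(-(d^2-1)/4+o(1))$. In our range this is at least $e^{-n}$.

If $\Gamma_\pi$ carries a code of locality $r$ with $\log_q|\scrC|>n/2+t$, then $Z_f>q^{s(f)/2+t}$ for some $f\in\scrF$, because $s(f)\leq n$. By Proposition \ref{tail}, the conditional probability of this event is at most
\[
\exp\left(n\,(q^r\ln q+r\ln d+2)\right)n^{-t/6}.
\]
The choice $t=6n\,(q^r\ln q+r\ln d+3)/\ln n$ gives the first claim. Every storage code on a $d$-regular graph has locality $d$, so the choice $r=d$, $t=\varepsilon n$ gives the second.
\end{proof}

\noindent\textbf{Remarks.}
For fixed $d\geq3$ and even $n$, a random $d$-regular graph has a perfect matching with probability tending to one \cite{Wor}, so the constant $1/2$ is exact. For fixed $d$ and $g$ the probability of girth greater than $g$ tends to a positive constant \cite{Wor}. The theorem therefore holds for almost all triangle-free $d$-regular graphs, and for almost all of those with girth greater than $g$.

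The parameters need not be fixed. The error term tends to zero for all binary codes when $d\leq(1-\varepsilon)\log_2\ln n$. For codes of bounded locality over a fixed alphabet it tends to zero whenever $d=n^{o(1)}$.

\vspace{0.1in}

On an irregular graph the answer is no longer $n/2$, but it is still given by a matching.

\begin{theorem}[Binomial random graphs]
\label{binomial}
Fix $q\geq2$ and $c>0$, and let $\Gamma=G(n,c/n)$. With probability tending to one,
\[
\nu(\Gamma)\leq\capq(\Gamma)\leq\nu(\Gamma)+O(n/\log n),
\]
where the implied constant depends only on $q$ and $c$.
\end{theorem}

\begin{proof}
Put $p=c/n$ and $K=2e^{c(q-1)}$. Call a degree sequence \textit{light} if $\sum_v q^{d_v}\leq Kn$. In $\Gamma$ we have $\E q^{d_v}\leq K/2$ and $\E q^{2d_v}=O(1)$. For $u\neq v$ the degrees $d_u$ and $d_v$ share only the indicator of the edge $uv$, so the covariance of $q^{d_u}$ and $q^{d_v}$ is $O(p)$. Thus $\sum_vq^{d_v}$ has variance $O(n)$, and by Chebyshev's inequality the degree sequence of $\Gamma$ is light with probability tending to one.

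Let $t=6n\,(K\ln q+c+2)/\ln n$. Call a simple graph \textit{bad} if its degree sequence is light and $\capq>\nu^*+t$. A bad graph has at least one edge. A light sequence has $D\leq Kn\leq n^2$ and admits at most $q^{Kn}$ rules over $Q$. By Proposition \ref{tail} and Property \ref{Cover}, the proportion of its pairings that give a bad graph is at most
\[
\eta=q^{Kn}e^nn^{-t/6}=e^{-(c+1)n}.
\]
Summing over the degree sequences with $D=2m$, we find that the number of bad graphs with $m$ edges is at most
\[
\eta\,(2m-1)!!\sum_{(d_v)}\frac{1}{\prod_v d_v!}=\eta\,(2m-1)!!\,\frac{n^{2m}}{(2m)!}=\eta\,\frac{(n^2/2)^m}{m!}.
\]
Each of them has probability at most $p^m$. So $\Gamma$ is bad with probability at most $\eta e^{cn/2}=o(1)$, and hence $\capq(\Gamma)\leq\nu^*(\Gamma)+t$ with probability tending to one.

It remains to compare $\nu^*$ with $\nu$. Every graph has a maximum fractional matching that consists of vertex-disjoint edges of weight $1$ and odd cycles of weight $1/2$ \cite[Chapter 2]{SU}. Rounding it to a matching loses $1/2$ per cycle. Let $L=\lfloor\ln n/(2\ln(c+2))\rfloor$. The expected number of cycles of length at most $L$ in $\Gamma$ is at most $\sum_{j=3}^Lc^j\leq\sqrt n$, so with probability tending to one there are at most $n^{2/3}$ of them. There are at most $n/L$ disjoint longer cycles. Therefore $\nu^*(\Gamma)-\nu(\Gamma)=O(n/\log n)$.
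\end{proof}

An \textit{index code} for $\Gamma$ is a map $\Phi$ defined on $Q^V$ such that each $x_v$ is determined by $\Phi(x)$ together with the symbols of $x$ on $N(v)$. Its \textit{length} is $\log_q|\Phi(Q^V)|$. Let $\ell_q(\Gamma)$ be the least length of an index code.

\begin{corollary}
Fix $q\geq2$ and $c>0$. With probability tending to one, $\Gamma=G(n,c/n)$ satisfies $\ell_q(\Gamma)=n-\nu(\Gamma)-O(n/\log n)$. In particular $\ell_q(\Gamma)/n$ converges in probability to
\[
\frac{\gamma_1+\gamma_2+\gamma_1\gamma_2}{2c},
\]
where $\gamma_1$ is the smallest root of $\gamma=c\exp(-ce^{-\gamma})$ and $\gamma_2=ce^{-\gamma_1}$.
\end{corollary}

\begin{proof}
Every fiber of an index code is a storage code, so $\ell_q\geq n-\capq$. Identify $Q$ with $\mathbb Z/q\mathbb Z$. Sending $x_u+x_v$ for each edge $uv$ of a maximum matching, and $x_v$ for each unmatched vertex, shows that $\ell_q\leq n-\nu$. Now apply Theorem \ref{binomial}. The displayed number is the limit in probability of $1-\nu(\Gamma)/n$, by the theorem of Karp and Sipser \cite{KS}.
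\end{proof}

\section{A family of triangle-free graphs of rate at most one half over every alphabet}
\label{ExplicitSection}

The bounds of Section \ref{RandomSection} weaken as the alphabet grows. We now give a structural condition that forces rate at most $1/2$ for all alphabets, and then show that it is compatible with a small independence number.

\begin{definition}
A linear order on the vertices of a graph is \textup{good} if, whenever $u<v\leq w'<w$ and $uw$, $vw$, $uw'$ are edges, $vw'$ is an edge as well.
\end{definition}

The case $v=w'$ says that the graph is triangle-free. The condition is a relative of the orderings used for totally balanced matrices \cite{Lub}.

\begin{proposition}
\label{entropy}
If $\Gamma$ has a good order, then every storage code on $\Gamma$, over any finite alphabet, has rate at most $1/2$.
\end{proposition}

\begin{proof}
Let $X$ be a uniformly random codeword, and measure entropy in base $q$. We identify each set of vertices with the corresponding coordinates of $X$, so that $H(V)=\log_q|\scrC|$ and $H(v)\leq1$. Let $L(u)$ be the set of vertices that precede $u$. For an edge $uw$ with $u<w$, put
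\[
W(u,w)=L(u)\cup\{w'\in N(u)\mid u<w'<w\}.
\]
The symbol at $u$ is determined by $L(u)$ and the later neighbors of $u$. Revealing these neighbors in order, the chain rule gives
\begin{equation}\label{forward}
H(u\mid L(u))=\sum_{w\in N(u),\ w>u}I(u;w\mid W(u,w)).
\end{equation}

Now fix $w$, let $u_1<\cdots<u_m$ be its earlier neighbors, and write $W_i=W(u_i,w)$. We claim that $W_i\cup\{u_i\}\subseteq W_{i+1}$. An element of the left side that precedes $u_{i+1}$ lies in $L(u_{i+1})$. Any other element is a neighbor $w'$ of $u_i$ with $u_{i+1}\leq w'<w$. Since the order is good, $w'$ is a neighbor of $u_{i+1}$, and the claim follows. Also $W_m\cup\{u_m\}\subseteq L(w)$. Conditioning cannot increase entropy, so the following sum is bounded by a telescoping one:
\begin{equation}\label{backward}
\sum_{i=1}^mI(u_i;w\mid W_i)=\sum_{i=1}^m\bigl(H(w\mid W_i)-H(w\mid W_i\cup\{u_i\})\bigr)\leq 1-H(w\mid L(w)).
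\end{equation}
The bound also holds when $m=0$. Sum (\ref{forward}) over $u$ and (\ref{backward}) over $w$. The same mutual information terms occur in both sums, so $H(V)\leq n-H(V)$.
\end{proof}

To \textit{blow up} a graph is to replace each vertex by a nonempty independent set, its \textit{class}, and each edge by a complete bipartite graph.

\begin{lemma}
\label{blowup}
If a graph has a good order, then so does each of its blow-ups.
\end{lemma}

\begin{proof}
List the classes consecutively in the given order, and let $u,v,w',w$ be as in the definition. If $u$ and $v$ are in one class, the edge $uw'$ gives the edge $vw'$. If $w'$ and $w$ are in one class, the edge $vw$ gives it. Otherwise apply the definition to the classes.
\end{proof}

We use the graphs of Burling \cite{Bur}, in the form given by Pawlik et al.\ \cite{Paw}, with the vertex weights of Walczak \cite{Wal}. Each $B_k$ comes with an order, positive integer weights $\omega$, and a list of $p_k$ vertex sets called \textit{probes}. The graph $B_1$ is a single vertex of weight one, and that vertex forms the only probe. With $p=p_k$, the graph $B_{k+1}$ consists of the following parts.
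\begin{itemize}
\item An \textit{outer} copy of $B_k$, with all weights multiplied by $p$.
\item For each probe $P$ of the outer copy, an \textit{inner} copy $B^P$ of $B_k$, with unchanged weights.
\item For each such $P$ and each probe $P'$ of $B^P$, a vertex $z(P,P')$ of weight one whose neighborhood is $P'$.
\end{itemize}
The probes of $B_{k+1}$ are the sets $P\cup P'$ and $P\cup\{z(P,P')\}$, so $p_{k+1}=2p_k^2$. The order begins with the outer copy. Then, for each $P$ in turn, it lists the $p$ vertices $z(P,\cdot)$ followed by $B^P$. Each copy keeps its own order.

\begin{lemma}
\label{burling}
For every $k$, the graph $B_k$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Two probes that contain $w$ have the same elements below $w$.
\item If a probe contains $w'$ and $w$, and $v\leq w'<w$ with $v$ adjacent to $w$, then $v$ is adjacent to $w'$.
\item The order is good.
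\item Every independent set $J$ meets at least $\omega(J)$ probes.
\end{enumerate}
\end{lemma}

\begin{proof}
All four are clear for $B_1$. Assume them for $B_k$ and consider $B_{k+1}$.

We first settle (a), (b) and (c) when $w$ is not in an inner copy. If $w$ is outer, then so are all earlier vertices, and the three statements follow by induction. If $w=z(P,P')$, then $w$ lies in only one probe and has no earlier neighbor, so there is nothing to prove.

Now let $w\in B^P$. The probes containing $w$ are the sets $P\cup P'$ with $w\in P'$, so (a) follows by induction. In (b), the vertex $v$ is not outer. Hence neither is $w'$, and $w',w\in P'$ for a probe $P'$ of $B^P$. If $v\in B^P$ we use induction. If $v=z(P,P'')$, then $w\in P''$, so $w'\in P''$ by (a), and $v$ is adjacent to $w'$. In (c), let $u,v,w',w$ be as in the definition. If $u\in B^P$, then all four vertices lie in $B^P$ and we use induction. If $u=z(P,P')$, then $w'$ and $w$ lie in the probe $P\cup P'$, and (b) applies.

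Part (d) is Walczak's argument. For an outer probe $P$, let $m_P$ be the number of probes of $B^P$ that meet $J$ plus the number of vertices $z(P,\cdot)$ in $J$. If $z(P,P')\in J$ then $P'$ misses $J$, so $m_P\leq p$. By induction, $m_P$ is at least the weight of $J$ on $B^P$ and the vertices $z(P,\cdot)$. Consider the $2p$ new probes built from $P$. If $P$ misses $J$, exactly $m_P$ of them meet $J$. Otherwise all of them do, and $2p\geq p+m_P$. So if $j$ outer probes meet $J$, then at least $pj+\sum_Pm_P$ new probes do. By induction $pj$ is at least the weight of $J$ on the outer copy, which proves (d).
\end{proof}

\begin{theorem}
\label{explicit}
For every $k\geq1$ there is a triangle-free graph $\Gamma_k$ on $n=(k+1)\,2^{2^{k-1}-2}$ vertices with
\[
\alpha(\Gamma_k)\leq\frac{2n}{k+1}
\]
on which every storage code, over any finite alphabet, has rate at most $1/2$.
\end{theorem}

\begin{proof}
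Let $\Gamma_k$ be the blow-up of $B_k$ in which the class of $v$ has $\omega(v)$ elements, and let $n_k$ be its number of vertices. The construction gives $n_{k+1}=2p_kn_k+p_k^2$, so $n_{k+1}/p_{k+1}=n_k/p_k+1/2$. Hence $n_k=(k+1)p_k/2$, where $p_k=2^{2^{k-1}-1}$. Lemma \ref{burling}(d) gives $\alpha(\Gamma_k)\leq p_k$. By Lemmas \ref{burling}(c) and \ref{blowup}, $\Gamma_k$ has a good order. So it is triangle-free, and Proposition \ref{entropy} applies.
\end{proof}

\noindent\textbf{Remark.}
The two ends of (\ref{basic}) differ by a factor of at most two. The codes of \cite{GH,HX,BSY} show that the capacity of a triangle-free graph can be almost twice the lower bound. Theorem \ref{explicit} shows that it can also be almost as small as half the upper bound, since $n-\alpha(\Gamma_k)\geq\left(2-\frac4{k+1}\right)\capq(\Gamma_k)$ for every $q$.

\vspace{0.1in}

\noindent\textbf{Examples of Bounded Degree and Large Girth}
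\vspace{0.1in}

The graphs $\Gamma_k$ contain large complete bipartite subgraphs. These can be removed by the deletion method of Erd\H{o}s \cite{Erd}.

\begin{corollary}
For every $0<\varepsilon<1$ and every $g$ there is a $d$ with the following property. There are arbitrarily large graphs of maximum degree at most $d$, girth greater than $g$ and independence number at most $\varepsilon n$ on which every storage code, over any finite alphabet, has rate at most $1/2$.
\end{corollary}

\begin{proof}
Put $\delta=\varepsilon/3$ and $K=2/\delta^2$, and fix $k$ with $2/(k+1)\leq\delta$. Blow up $\Gamma_k$ with classes of size $m$, so that $n=n_km$, and keep each edge independently with probability $K/m$. A storage code on a spanning subgraph is also a storage code on the whole blow-up. So the bound on the rate holds no matter which edges are deleted.

For two adjacent classes, the probability that they contain subsets of size at least $\delta m$ with no edge between them is at most $4^me^{-K\delta^2m}$, which tends to zero as $m\to\infty$. If this happens for no pair, then the classes in which an independent set has at least $\delta m$ vertices form an independent set of $\Gamma_k$. The independence number is then at most $2\delta n$.

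The expected number of cycles of length $j$ is at most $(Kn_k)^j$, and each expected degree is at most $Kn_k$. Put $d=\lceil 4Kn_k/\delta\rceil$. By Markov's inequality, with probability at least $1/2-o(1)$ there are at most $\delta n/2$ cycles of length at most $g$ and at most $\delta n/2$ vertices of degree greater than $d$. Delete all edges at these vertices and at one vertex of each such cycle. This raises the independence number by at most $\delta n$.
\end{proof}

\section{Counting the fixed words of a rule}
\label{CountSection}

It remains to prove Properties \ref{Moment} and \ref{Cover} of Section \ref{RandomSection}. Fix a degree sequence and a rule $f$ over an alphabet $A$.

A \textit{view} is an assignment $y$ of a letter $y_h\in A$ to each port $h$. We think of $y_h$ as the letter read through that port. A view determines a word $x(y)\in A^V$ by
\[
x(y)_v=f_v\left(y_{(v,1)},\ldots,y_{(v,d_v)}\right).
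\]
We say that $y$ is \textit{compatible} with a pairing $\pi$ if $y_h=x(y)_{[\pi(h)]}$ for all $h$. The map $y\mapsto x(y)$ is a bijection from the compatible views to the fixed words, with inverse given by $y_h=x_{[\pi(h)]}$. So $Z_f(\pi)$ is the number of views compatible with $\pi$.

Give the port $h$ the \textit{label} $(x(y)_{[h]},y_h)\in A\times A$. The \textit{type} of $y$ is the matrix $M=(m_{ab})$, where $m_{ab}$ is the number of ports with label $(a,b)$. A view is compatible with $\pi$ exactly when $\pi$ pairs each port labeled $(a,b)$ with a port labeled $(b,a)$. Hence only symmetric types with even diagonal can occur, and we call these types \textit{admissible}.

\begin{lemma}
\label{Views}
The number $T_M$ of views of an admissible type $M$ satisfies
\[
T_M^2\leq|A|^{s(f)}\,\frac{D!}{\prod_{a,b}m_{ab}!}.
\]
\end{lemma}

\begin{proof}
Let $m_a=\sum_bm_{ab}=\sum_bm_{ba}$. We bound $T_M$ in two ways. First, a view of type $M$ uses each letter $b$ exactly $m_b$ times, so
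\[
T_M\leq\frac{D!}{\prod_bm_b!}.
\]
Second, we may choose the word $x=x(y)$ before the view. There are at most $|A|^{s(f)}$ choices, since the coordinates at which $f_v$ is constant are prescribed. For each letter $a$, there must be exactly $m_a$ ports $h$ with $x_{[h]}=a$, and $y$ must put the letter $b$ on exactly $m_{ab}$ of them. So
\[
T_M\leq|A|^{s(f)}\prod_a\frac{m_a!}{\prod_bm_{ab}!}.
\]
Multiply the two bounds.
\end{proof}

\begin{lemma}
\label{Compatible}
The probability $\rho_M$ that a given view of admissible type $M$ is compatible with a random pairing satisfies
\[
\rho_M^2\leq D\,\frac{\prod_{a,b}m_{ab}!}{D!}.
\]
\end{lemma}

\begin{proof}
Order $A$ arbitrarily. With the convention $(-1)!!=1$, counting the compatible pairings gives
\[
\rho_M=\frac{\prod_{a<b}m_{ab}!\ \prod_a(m_{aa}-1)!!}{(D-1)!!}.
\]
For even $m$ we have $((m-1)!!)^2\leq(m-1)!!\,m!!=m!$. Since $M$ is symmetric, the square of the numerator is at most $\prod_{a,b}m_{ab}!$. The square of the denominator is at least $(D-1)!!\,(D-2)!!=D!/D$.
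\end{proof}

\begin{theorem}
\label{FirstMoment}
For every rule $f$ over $A$ we have $\E Z_f\leq(D+1)^{|A|^2}\,|A|^{s(f)/2}$.
\end{theorem}

\begin{proof}
We have $\E Z_f=\sum_MT_M\rho_M$, where the sum is over the admissible types. By Lemmas \ref{Views} and \ref{Compatible}, each term is at most $\sqrt D\,|A|^{s(f)/2}$. There are at most $(D+1)^{|A|(|A|+1)/2}$ terms, and $|A|(|A|+1)/2+1/2\leq|A|^2$ because $|A|\geq2$.
\end{proof}

\begin{proposition}
\label{CoverProp}
If $\Gamma_\pi$ is simple and $Z_f(\pi)\leq q^{s(f)/2+t}$ for every rule $f$ over $Q$, then $\capq(\Gamma_\pi)\leq\nu^*(\Gamma_\pi)+t$.
\end{proposition}

\begin{proof}
Every graph has a fractional vertex cover of total weight $\nu^*$ with values in $\{0,1/2,1\}$ \cite[Chapter 2]{SU}. Let $V_0$, $V_{1/2}$ and $V_1$ be the sets on which such a cover of $\Gamma_\pi$ takes these values. Then $\nu^*=|V_1|+|V_{1/2}|/2$, and all neighbors of a vertex of $V_0$ lie in $V_1$.

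Let $\scrC$ be a storage code on $\Gamma_\pi$. By the pigeonhole principle, it has a subcode $\scrC'$ of size at least $q^{-|V_1|}|\scrC|$ whose words all agree on $V_1$. These words then agree on $V_0$ as well. So $\scrC'$ consists of fixed words of a rule $f$ that uses the recovery functions of $\scrC$ on $V_{1/2}$ and constant functions elsewhere. As $s(f)\leq|V_{1/2}|$, we obtain
\[
\log_q|\scrC|\leq|V_1|+\log_qZ_f(\pi)\leq|V_1|+\frac{|V_{1/2}|}2+t=\nu^*(\Gamma_\pi)+t.\qedhere
\]
\end{proof}

\vspace{0.2in}
\noindent{\bf Acknowledgements.} Counting labelings of a random pairing by type is a standard method. It underlies the $f$-invariant of Bowen \cite{Bow} and the entropy inequalities of Backhausz and Szegedy \cite{BS}, and Section \ref{CountSection} is in their spirit. The plan of taking a union bound over short descriptions of all codes follows the linear case in \cite{GRW}. Proposition \ref{entropy} is an instance of the entropy method of \cite{BKL}. The graphs $B_k$ and the bound on their weighted independence number are due to \cite{Bur,Paw,Wal}.

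\end{document}
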